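\documentclass[10pt,aps,prd,reprint]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title{(Pseudo-)Kähler-Einstein geometries of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fubini-Study metric, the metric of the unit ball and their indefinite counterparts derive from a potential $\pm\log F$ with $F$ a quadratic polynomial. In two complex dimensions, we determine all the Einstein metrics of this form when $F$ is a real polynomial of any degree. No assumption is made on signature, symmetry or completeness. Locally, every solution is an integer multiple of one of seven symmetric models. More generally, the result classifies the algebraic Einstein surfaces, singular or not, of a projective space with a Hermitian form of any signature. It also shows that polynomial solutions of Fefferman's equation in $\CC^2$ have spherical zero sets. In every dimension, we solve the quadratic case with arbitrary cross terms. Already in three dimensions, higher degrees give infinitely many geometries with the same Einstein constant.
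\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kähler geometry is a rich source of exact solutions of the Einstein equations, because one function encodes the whole metric. The complex analogues of the sphere, of hyperbolic space and of the de Sitter and anti-de Sitter spaces all come from a potential $\pm\log F$ whose argument $F$ is a quadratic polynomial. Boiza and Cembranos \cite{BC} examined the diagonal quadratic arguments, in which each coordinate enters as $\abs{z}^2$ (\textit{direct}), $-\abs{z}^2$ (\textit{inverted}) or $\RE z^2$ (\textit{hybrid}). They found that the metric is non-degenerate exactly when at most one coordinate is \textit{hybrid}, and that it is then Einstein.

It is natural to ask what happens in higher degree. Any real polynomial is a signed sum of squared moduli, so the question concerns Einstein submanifolds of a projective space with a Hermitian form. Much is known when all the signs are positive. Codimensions one and two were settled in Refs.~\cite{Smyth,Chern,Tsukada}, and Hulin proved that compact examples have a positive Einstein constant \cite{Hulin}. Manno and Salis classified the rotation invariant surfaces \cite{MS}. Recently, Caib\u{a}r and Loi classified the compact surfaces \cite{CL}, and Lee the compact threefolds \cite{Lee}. In the complex hyperbolic space, Einstein complex submanifolds are totally geodesic \cite{Umehara}.

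Far less is known for arbitrary signs. Hypersurfaces were studied by Montiel and Romero \cite{MR,RS}. Loi and Mossa proved that the Einstein constant is rational and pointed out that a classification is missing \cite{LM}. The related para-Kähler problem has been treated under toric symmetry \cite{MSpara}. We know of no classification for arbitrary signs, in any dimension greater than one, that assumes neither a symmetry nor a bound on the codimension.

The aim of this work is to give such a classification in four real dimensions. We will prove the following.

\textit{Let $F$ be a real polynomial on $\CC^2$, of any degree. Suppose that $\partial\bar\partial\log F$ is non-degenerate and Einstein on some open set. Then there is an integer $m\geqslant1$ such that, in suitable holomorphic coordinates around a general point of that set, $F=\abs{h}^2G^m$ with $h$ holomorphic and $G$ one of}
\begin{subequations}\label{models}
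\begin{align}
&1+\epsilon_1\abs{z_1}^2+\epsilon_2\abs{z_2}^2,\label{modelA}\\
&(1+\epsilon_1\abs{z_1}^2)(1+\epsilon_2\abs{z_2}^2),\label{modelB}\\
&\abs{1+z_1\bar z_2}^2,\label{modelC}
\end{align}
\end{subequations}
\textit{where $\epsilon_i=\pm1$. The Einstein constant is $3/m$ in the first case and $2/m$ in the other two. The same holds for all algebraic arguments $F$, as defined in Subsection~\ref{logpot}.}

The tools of the compact positive case are not available here. The associated algebraic surface may be singular along curves, and the metric may degenerate along curves, as it does for a \textit{hybrid} coordinate. There is therefore no list of del Pezzo surfaces to go through and no uniqueness theorem for the metric. We will instead study how the zeros of $F$ behave near an arbitrary curve, and combine this information by means of a resultant.

\section{Review of basic concepts}

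We begin by fixing the notation and stating the results from algebraic geometry that will be needed.

\subsection{Logarithmic potentials}\label{logpot}

We consider arguments of the form
\begin{equation}
F=\sum_{a}\epsilon_a\abs{f_a(z)}^2,\qquad \epsilon_a=\pm1,
\end{equation}
with finitely many linearly independent holomorphic functions $f_a$ on a domain of $\CC^n$. Their number is the \textit{rank} of $F$. We call $F$ \textit{algebraic} if the map $[f]$ into projective space takes values in an algebraic variety of dimension $n$. This includes all real polynomials with a non-degenerate metric.

Where $F>0$, we set $g_{i\bar j}=\partial_i\partial_{\bar j}\log F$. Its determinant is $J(F)/F^{n+1}$, with
\begin{equation}\label{Jdef}
J(F)=\det\begin{pmatrix}F&F_{\bar j}\\ F_i&F_{i\bar j}\end{pmatrix}.
\end{equation}
The Einstein condition reads
\begin{equation}\label{einstein}
Ric_{i\bar j}=-\partial_i\partial_{\bar j}\log\abs{\det g}=\lambda g_{i\bar j}.
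\end{equation}
The potential $-\log F$ needs no separate study, since it only changes the signs of $g$ and $\lambda$. Two arguments with the same metric differ locally by a factor $\abs{h}^2$, so the rank is an invariant of the metric \cite{Calabi}.

The matrix in Eq.~\eqref{Jdef} is the Gram matrix of $f$ and its first derivatives. Hence $J(F)\neq0$ requires $[f]$ to be an immersion and the rank to be at least $n+1$. If the rank equals $n+1$, then $[f]$ is a local biholomorphism into $\PP^n$. In suitable coordinates,
\begin{equation}\label{spaceform}
F=\abs{h}^2\Big(1+\sum_{i=1}^n\epsilon_i\abs{z_i}^2\Big),
\end{equation}
and the metric has constant bisectional curvature, with $\lambda=n+1$.

\subsection{Polarization}\label{polar}

Following Calabi \cite{Calabi}, we regard $z$ and $\bar z$ as independent points $x$ and $y$. An algebraic argument then becomes, up to a factor $\abs{h}^2$, a rational function on a product $X\times Y$ of projective varieties.

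A prime divisor of $X\times Y$ will be called \textit{mixed} if it projects onto both factors, and \textit{vertical} otherwise. The rational functions without mixed poles are the elements of $\CC(X)\otimes\CC(Y)$. Those without mixed zeros or poles are the products $a(x)b(y)$, which we call \textit{trivial}.

Along a mixed divisor, the coefficient of the double pole of $d_xd_y\log P$ is proportional to the order of $P$. An identity $d_xd_y\log P=c\,d_xd_y\log P'$ therefore implies $\ord P=c\ord P'$ along every mixed divisor.

We shall also use the solution of Liouville's equation: \textit{if a holomorphic function $P(s,t)$ of two variables satisfies}
\begin{equation}\label{liouville}
J(P)=PP_{st}-P_sP_t=a(s)b(t)\neq0,
\end{equation}
\textit{then $P$ has rank two.} Indeed, we can reparametrize $t$ so that $b=1$. Differentiating in $t$ gives $\partial_s(P_{tt}/P)=0$, so all the functions $P(s,\cdot)$ solve one linear equation of second order.

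\subsection{Chow forms}\label{chowsec}

Let $T$ be a curve and let $V\subset\CC(T)[w]$ be a finite-dimensional space of polynomials in $w$, with $1\in V$. Let $N$ be the largest degree that occurs in $V$, and let $g_a$ be a basis. Suppose that the image of the map $[g]$ is a surface $\bar Y\subset\PP(V^*)$, of degree $\delta$.

The Chow form $\Ch(P_0\wedge P_1\wedge P_2)$ is a homogeneous polynomial of degree $\delta$ in the Plücker coordinates of three elements $P_i=\sum_ap_{ia}g_a$ of $V$. It vanishes exactly when they have a common zero on $\bar Y$. We need the following estimate. \textit{If the $p_{ia}$ are power series in $u$ with $\ord_up_{ia}\geqslant e\deg g_a$, for some $e>0$, then}
\begin{equation}\label{chowbound}
\ord_u\Ch(P_0\wedge P_1\wedge P_2)\geqslant e\delta N.
\end{equation}

It follows from two published results. Give $g_a$ and $p_{ia}$ the weight $\deg g_a$. Let $V^l$ be the span of the products of $l$ elements of $V$, and let $W_l$ be the least total weight of a basis of $V^l$ made of monomials of degree $l$ in the $g_a$. Mumford's formula \cite{Mumford,EF} states that the least weight of a monomial of $\Ch$ is
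\begin{equation}\label{mumford}
3\delta\lim_{l\to\infty}\frac{W_l}{l\dim V^l}.
\end{equation}
(It is often written for largest weights. Subtracting the weights from a constant exchanges the two versions.)

Next, consider the valuation $\nu(g)=(-\deg g,\ord_p c)$, where $c$ is the leading coefficient of $g$ and $p$ is a fixed smooth point of $T$. The set $\nu(V^l)$ has $\dim V^l$ elements. By the theory of Newton-Okounkov bodies \cite{KK,Boucksom}, the sets $\nu(V^l)/l$ become equidistributed in a compact convex region of the plane with non-empty interior.

This region projects onto the interval $[-N,0]$. The centroid of a plane convex body lies at least one third of the width away from each supporting line. The average degree over $\nu(V^l)$ is thus at least $(N/3-o(1))\,l$. No basis of $V^l$ has a smaller average degree, and the weight of a monomial is its degree in $w$. Hence the quantity \eqref{mumford} is at least $\delta N$, which gives Eq.~\eqref{chowbound}. This use of the centroid is familiar from K-stability \cite{BJ}.

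\section{Quadratic arguments}\label{quadratic}

We first treat degree two, where every dimension $n$ can be handled by linear algebra. The geometries that appear are known from the theory of hypersurfaces \cite{MR,RS}. Our purpose is to remove the diagonal assumption of Ref.~\cite{BC} and to identify its \textit{hybrid} metrics.

Write $F=2\RE Q+H$, where $H$ is a Hermitian form and $Q$ is a holomorphic polynomial with quadratic part $Q_2$. If $Q_2=0$, the rank of $F$ is at most $n+1$. Otherwise it equals $2+\operatorname{rank}H$.

\subsection{\textit{Hybrid} coordinates}

With $l\geqslant1$ \textit{hybrid} coordinates the rank is $n+2-l$. This explains the condition $l\leqslant1$. For $l=1$ the rank is $n+1$, as is made explicit by
\begin{equation}
1+\RE z_1^2=\abs{1+z_1^2/2}^2-\abs{z_1^2/2}^2 .
\end{equation}
A \textit{hybrid} metric is therefore locally of the form \eqref{spaceform}. In particular, \textit{it has constant bisectional curvature}, contrary to what is stated in Ref.~\cite{BC}.

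\subsection{Arbitrary cross terms}

We now show that \textit{a non-degenerate metric with a quadratic argument is Einstein if and only if $F$ has rank $n+1$ or, after a complex affine change of coordinates,}
\begin{equation}\label{tube}
F=2\sum_{i=1}^n\epsilon_i(\RE z_i)^2 .
\end{equation}
In the second case $\lambda=n$, and the geometry is that of a quadric.

Only rank $n+2$ remains to be studied. Then $Q_2=z^TSz/2\neq0$ with $S$ symmetric, and we may take $H=\sum\epsilon_i\abs{z_i}^2$. We have
\begin{equation}
J(F)/\det H=F-\sum_i\epsilon_i\abs{F_i}^2,
\end{equation}
a real quadratic polynomial whose part of type $(2,0)$ is $-Q_2$.

A real quadratic polynomial with a non-constant holomorphic factor is a multiple of the squared modulus of an affine function, so it has no part of type $(2,0)$. Thus all the irreducible factors of $F$ and $J(F)$ are mixed. By Eq.~\eqref{einstein}, their multiplicities in $J(F)$ are $n+1-\lambda$ times those in $F$. Comparing degrees gives $\lambda=n$. Comparing the parts of type $(2,0)$, we find that the Einstein condition is equivalent to
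\begin{equation}\label{eikonal}
\sum_i\epsilon_i\abs{F_i}^2=2F.
\end{equation}

The part of type $(1,1)$ of this equation is $\bar S\epsilon S=\epsilon$, where $\epsilon=\operatorname{diag}(\epsilon_i)$. It says that $z\mapsto\epsilon\overline{Sz}$ is an antilinear involution. On its fixed space the forms $S$ and $H$ agree, so they are real and symmetric. In an orthonormal basis of that space, $S=\epsilon$ and the quadratic part of $F$ is \eqref{tube}. The left side of Eq.~\eqref{eikonal} now depends only on $\RE z$, and hence so does $F$. A real translation removes the linear terms, and Eq.~\eqref{eikonal} forces the constant term to vanish. Conversely, \eqref{tube} satisfies Eq.~\eqref{eikonal}.

\section{Generalization to an arbitrary degree}\label{general}

From now on $n=2$. Let $X,Y$ be projective surfaces with function fields $K,K'$, and let $F\in K\otimes K'$. In coordinates given by rational functions, we assume
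\begin{equation}\label{hyp}
\begin{gathered}
\Delta=\det(\partial_{x_i}\partial_{y_j}\log F)\neq0,\\
d_xd_y\log\Delta=-\lambda\,d_xd_y\log F.
\end{gathered}
\end{equation}
This section and the next two prove the polarized form of the main result: \textit{up to a trivial factor, $F=G^m$ with}
\begin{equation}\label{complexmodels}
\begin{aligned}
G&=1+\xi_1\zeta_1+\xi_2\zeta_2\quad\text{\textit{or}}\\
G&=(1+\xi_1\zeta_1)(1+\xi_2\zeta_2),
\end{aligned}
\end{equation}
\textit{where $\xi_i\in K$ and $\zeta_i\in K'$.}

The hypotheses are symmetric in $X$ and $Y$. They survive birational changes and finite covers of either surface. Such covers are unramified at the general point of a mixed divisor, so they preserve its multiplicity.

\subsection{Sign of the Einstein constant}

Along a mixed divisor, $\ord\Delta=-\lambda\ord F$. Since $F$ is not trivial, $\lambda$ is rational, in agreement with Ref.~\cite{LM}. Let us see that \textit{$\lambda$ is positive.}

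Take $Y$ smooth, fix a general $x$ and put $p_i=\partial_{x_i}\log F$. The form $dp_1\wedge dp_2=\Delta\,dy_1\wedge dy_2$ can have poles only on the slices of the mixed zeros of $F$. If $\lambda\leqslant0$ it has none there, so it is holomorphic on $Y$ and has finite $L^2$ norm. But $(p_1,p_2)$ covers $\CC^2$ up to a null set, so this norm is infinite.

It follows that $E=1/\Delta$ belongs to $K\otimes K'$. This is the anticanonical normalization used for compact manifolds in Refs.~\cite{CL,Lee}. With $\phi=\log E$, we have
\begin{equation}\label{MA}
\det(\phi_{x_iy_j})=a(x)b(y)/E .
\end{equation}
The equation keeps this form under changes of coordinates and under multiplication of $E$ by a trivial factor. We write the mixed zero divisor of $E$ as $D=\sum\mu_aD_a$.

\subsection{Expansion along a curve}\label{expansion}

Let $A$ be an irreducible curve on a normal model of $X$. Choose $u\in K$ vanishing to first order along $A$, and $s\in K$ with non-constant restriction to $A$. After multiplying $E$ by a power of $u$, we can expand
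\begin{equation}
E=\sum_{j\geqslant0}u^jE_j,\qquad \phi=\sum_{j\geqslant0}u^j\phi_j,
\end{equation}
with $E_j\in\CC(A)\otimes K'$ and $E_0\neq0$. For $j\geqslant1$, the $\phi_j$ lie in the ring $\mathcal R=(\CC(A)\otimes K')[1/E_0]$, and so does
\begin{equation}
v=\partial_s\phi_0 .
\end{equation}
Equation \eqref{MA} becomes
\begin{equation}\label{MAcurve}
E\,d_y\phi_u\wedge d_y\phi_s=a(u,s)\,\beta,
\end{equation}
where $\beta$ is a rational two-form on $Y$. We define the integer $e\geqslant1$ by $\ord_ua=e-1$.

We will use the formal changes
\begin{equation}\label{changes}
s\to s+\gamma u^j,\quad E\to(1+\gamma u^j)E,\quad u\to u+\gamma u^{j+1},
\end{equation}
with $\gamma\in\CC(A)$ and $j\geqslant1$. They preserve $e$ and the form of Eq.~\eqref{MAcurve}. The first two add to $\phi_j$ any combination of $v$ and $1$ over $\CC(A)$, without altering the lower coefficients.

Consider the rational map that sends $y$ to the function $E_0(\cdot,y)$ on $A$, taken up to scale. We say that $A$ is a \textit{contracted}, a \textit{pencil} or a \textit{web} curve according to whether the image of this map has dimension $0$, $1$ or $2$.

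\subsection{An auxiliary equation}\label{aux}

The leading terms of Eq.~\eqref{MAcurve} will lead us to an ordinary differential equation, of a kind familiar from the plane Jacobian problem \cite{Abhyankar}. We work over an algebraically closed field of characteristic zero.

Let $f(\eta)$ be a polynomial of degree $d$ with $k\geqslant2$ distinct roots, of multiplicities $d_i$. The function $q=f'/f$ has $k$ simple poles and a simple zero at infinity. It therefore has a finite zero, which is not a root of $f$. Suppose that
\begin{equation}\label{ode}
q\chi'+\theta q'\chi=c/f,
\end{equation}
where $\theta$ is a rational number, $c$ is a constant, and $\chi\neq0$ is a rational function whose finite poles are roots of $f$.

\textit{If $c=0$, then $-\theta$ is a non-negative integer and $\chi$ is a multiple of $q^{-\theta}$.} In fact $\chi'/\chi=-\theta q'/q$. The residue at a root of $f$ shows that $\theta$ is an integer, and the finite zero of $q$ shows that $\theta\leqslant0$.

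\textit{If $c\neq0$ and $\theta>-1$, then $\theta$ is an integer, $\theta\geqslant2$ and $\deg\chi=\theta$.} Here $\deg$ is the order of growth at infinity. To prove it, note first that $\theta\neq0$, since otherwise the left side would vanish at the zero of $q$.

Let $\chi$ have order $N_i$ at the $i$th root. If $N_i=\theta$, then $\theta\geqslant1$ and the left side of Eq.~\eqref{ode} is regular there, which is impossible. So the left side has order exactly $N_i-2$, and $N_i=2-d_i$. As $\chi$ has no other finite poles,
\begin{equation}
\deg\chi\geqslant\sum_iN_i=2k-d>2-d.
\end{equation}
Unless $\deg\chi=\theta$, the left side has degree $\deg\chi-2>-d$, a contradiction. Thus $\theta=\deg\chi$ is a positive integer.

Finally, $\theta=1$ would give $(q\chi)'=c/f$. The function $q\chi$ would then have $d-k$ poles, counted with multiplicity, and would take its value at infinity with multiplicity $d-1>d-k$. This is absurd.

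\subsection{Collisions of zeros}\label{collisions}

Let $\KK$ be an algebraic closure of $K'$. A branch of a mixed zero of $E_0$ is given by $s=t$, with $t\in\KK$ non-constant. We call it a \textit{root} of $E_0$. Complete $t$ to a system of coordinates $(t,w)$ and put $\ell=s-t$. By the theorems of Weierstrass and Puiseux,
\begin{equation}\label{weier}
E=U\prod_{i=1}^d(\ell-r_i),
\end{equation}
where $U$ is a unit of $\KK[[u,\ell]]$ and the $r_i$ are Puiseux series in $u$ of positive order. They describe the branches of $D$ through this root. A branch of $D_a$ is repeated $\mu_a$ times.

We say that the root is a \textit{collision} if the $r_i$ are not all equal. In that case, let $r$ be their mean and let $\sigma>0$ be the least order of their differences, so that
\begin{equation}
r_i=r+c_iu^\sigma+\dots
\end{equation}
with $k\geqslant2$ distinct values $c_i$. We also introduce the finite part of $v$ at the root,
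\begin{equation}\label{finitepart}
\kappa=\left(v-d/\ell\right)\big|_{\ell=0}=\partial_s\log U\big|_{u=\ell=0}.
\end{equation}
We claim that \textit{at a collision, $A$ is a web curve and}
\begin{equation}\label{collclaim}
e\geqslant d\sigma,\qquad \partial_w\kappa=0 .
\end{equation}

Put $\ell=r+u^\sigma\eta$, $f=\prod(\eta-c_i)$ and $q=f'/f$. The derivatives of $\phi$ at fixed $(u,s)$ are
\begin{align}
\phi_t&=\frac{U_t}{U}-\sum_i\frac{1+\partial_tr_i}{\ell-r_i}=-u^{-\sigma}q+\dots,\\
\phi_w&=\frac{U_w}{U}-\sum_i\frac{\partial_wr_i}{\ell-r_i}.\label{phiw}
\end{align}
They are series in $u$ with coefficients in $\KK[\eta,1/f]$. In Eq.~\eqref{phiw}, the first term contributes polynomials in $\eta$. The sum has order greater than $-\sigma$, and its coefficients vanish at $\eta=\infty$. Hence
\begin{equation}\label{leadw}
\phi_w-(U_w/U)\big|_{u=\ell=0}=u^{\theta\sigma}\chi(\eta)+\dots,
\end{equation}
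with $\theta>-1$, and $\chi(\infty)=0$ if $\theta=0$. The left side is not zero, by Eq.~\eqref{MA}, so we may take $\chi\neq0$.

The Jacobian of $(\phi_t,\phi_w)$ with respect to $(u,\eta)$ is
\begin{equation}\label{jac}
\sigma u^{\theta\sigma-\sigma-1}(q\chi'+\theta q'\chi)+\dots
\end{equation}
By Eq.~\eqref{MA}, its leading term is a non-zero multiple of $u^{\sigma+e-1-d\sigma}/f$. So $\chi$ satisfies Eq.~\eqref{ode}. The case $c=0$ would give $\theta=0$ and $\chi$ constant, which we have excluded. Therefore $c\neq0$, the two exponents agree, and Subsection~\ref{aux} gives
\begin{equation}
\deg\chi=\theta=2-d+e/\sigma\geqslant2 .
\end{equation}
This proves $e\geqslant d\sigma$.

For $i\geqslant1$, the coefficient of $u^{i\sigma}\eta^i$ in the polynomial part of Eq.~\eqref{leadw} is the coefficient of $\ell^i$ in $(U_w/U)|_{u=0}$. It vanishes for $i=1$, which means $\partial_w\kappa=0$. It does not vanish for $i=\theta$, so $\partial_wv\neq0$. On a \textit{pencil} curve, $v$ depends on $y$ only through one algebraic function, and $t$ is a function of it, so $\partial_wv=0$. A \textit{contracted} curve has no roots. Hence $A$ is a \textit{web} curve.

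\subsection{\textit{Web} curves}\label{web}

Let $A$ be a \textit{web} curve. In this subsection we replace it by its normalization, and we replace $Y$ by a smooth generically finite cover on which the distinct roots of $E_0$ are morphisms $t_i:Y\to A$. Let $d_i$ be their multiplicities.

The zeros of $E_0(\cdot,y)$ determine it up to scale, so two of the $t_i$ are independent. They define a surjection $Y\to A\times A$. There is thus a curve $B\subset Y$ on which they coincide and are not constant. Let $z$ be a local equation of $B$ at a general point.

Among the roots that agree with these two on $B$, choose a pair whose difference has the largest order $\sigma$ in $z$. Call one of them $t_1$, and let $I$ be the set of indices with
\begin{equation}
t_i=t_1+c_iz^\sigma+\dots
\end{equation}
Then $I$ has at least two elements, and the $c_i$ are distinct because $\sigma$ is maximal. Fix a general value of $s$. Near a point of $B$ where $t_1=s$, the functions $z,t_1$ are coordinates. Substituting $s-t_1=z^\sigma\eta$, we obtain
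\begin{equation}
v=z^{-\sigma}q(\eta)+\dots,\qquad q=\sum_{i\in I}\frac{d_i}{\eta-c_i}.
\end{equation}
We draw three consequences.

First, \textit{any $h\in\mathcal R$ with $d_yh\wedge d_yv=0$ is a polynomial in $v$ over $\CC(A)$.} For general $s$, a non-zero $h$ has an expansion $z^{\theta\sigma}\chi(\eta)+\dots$, where $\chi$ has finite poles only at the $c_i$. As in Eq.~\eqref{jac}, $\chi$ satisfies Eq.~\eqref{ode} with $c=0$. So $-\theta$ is a non-negative integer, and subtracting a multiple of $v^{-\theta}$ raises the order of $h$ in $z$. Since this order can never be positive, we reach zero after finitely many steps. The degree of the resulting polynomial is bounded independently of $s$. Its coefficients are then the unique solution of a linear system over $\CC(A)$, so they lie in $\CC(A)$.

Second, \textit{after changes of the form \eqref{changes} we have}
\begin{equation}\label{webnormal}
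\phi=\phi_0+O(u^e).
\end{equation}
Suppose that $\phi_1=\dots=\phi_{j-1}=0$ with $j<e$. The coefficient of $u^{j-1}$ in Eq.~\eqref{MAcurve} gives $d_y\phi_j\wedge d_yv=0$, so $\phi_j$ is a polynomial in $v$. If its degree is at most one, it can be removed.

Assume that the degree is at least two. Then $\phi_j$ has a multiple pole at every root of $E_0$. By Eq.~\eqref{weier}, the polar part of $\phi-\phi_0$ at a root is
\begin{equation}\label{polarpart}
-\sum_{p\geqslant1}\frac{1}{p\,\ell^{p}}\sum_ir_i^p .
\end{equation}
When the $r_i$ are all equal, the first non-zero coefficient of this series in $u$ has a simple pole. Every root must therefore be a collision.

By Eq.~\eqref{collclaim}, the finite part $\kappa_i$ at the root $t_i$ is then an algebraic function of $t_i$, so it has no pole along $B$. But for $i\in I$,
\begin{equation}
\kappa_i=z^{-\sigma}\sum_{l\in I,\ l\neq i}\frac{d_l}{c_i-c_l}+\dots
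\end{equation}
All these sums must vanish. Multiplying by $d_ic_i$ and adding over $I$, we find $\sum_{i<l}d_id_l=0$. This is impossible, since the multiplicities are positive. Equation \eqref{webnormal} follows by induction.

Third, \textit{all the branches of $D$ through a collision have multiplicity one.} Collisions occur only on \textit{web} curves, so we may assume Eq.~\eqref{webnormal}. By Eq.~\eqref{polarpart}, every power sum of the $r_i$ is $O(u^e)$, and so is every power sum of the $r_i-r$. By the Vandermonde determinant, $\sum_ic_i^p\neq0$ for some $1\leqslant p\leqslant k$, where $c_i$, $k$ and $\sigma$ are now those of Subsection~\ref{collisions}. Hence $e\leqslant k\sigma$. Together with $e\geqslant d\sigma$, this gives $k=d$, so no $r_i$ is repeated.

\subsection{Multiplicity condition}\label{mult}

We can now show that \textit{either all the $\mu_a$ equal $3$ or all of them equal $2$.}

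Near a general point of $D_a$, write $E=\rho^{\mu_a}e^\psi$, where $\rho$ is a local equation. Then
\begin{equation}
\det(\phi_{x_iy_j})=\mu_a^2J(\rho)\rho^{-3}+O(\rho^{-2}).
\end{equation}
By Eq.~\eqref{MA}, $\mu_a=3$ if $J(\rho)$ does not vanish on $D_a$. Otherwise $\mu_a\leqslant2$, and we call $D_a$ \textit{flat}. Suppose from now on that some component is \textit{flat}.

For such a component take $\rho=x_1-r(x_2,y)$. Flatness reads $d_yr\wedge\partial_{x_2}d_yr=0$, so the level curves of $r(x_2,\cdot)$ do not depend on $x_2$. The component is therefore given by $s(x)=t(y)$, with $s$ and $t$ algebraic functions.

Pass to smooth models of Galois covers on which all these functions and their conjugates are morphisms, and take their Stein factorizations. Each \textit{flat} component becomes the preimage of a mixed curve under a product of fibrations with connected fibres,
\begin{equation}
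\pi_a\times\pi_a':X\times Y\to T_a\times T_a' .
\end{equation}
It is thus swept out by products of curves $Z\times Z'$, its \textit{leaves}. Another component $D_b$ can meet the general leaf of $D_a$ in two ways.

Suppose that the intersection contains a curve $\{p\}\times Z'$. As the leaf moves, $p$ describes a curve $A\subset X$, and these curves sweep out a mixed divisor of $A\times Y$. Both $D_a$ and $D_b$ contain it, so it is a collision. Therefore $\mu_a=\mu_b=1$. The same holds for a curve $Z\times\{p'\}$.

Suppose instead that the intersection contains a mixed curve of $Z\times Z'$. In coordinates with $\rho=x_1-y_1$, Eq.~\eqref{MA} reads
\begin{equation}\label{leaf}
\mu_a\psi_{x_2y_2}\rho^{-2}+O(1)=ab\,\rho^{-\mu_a}e^{-\psi}.
\end{equation}
On the leaf, $e^\psi$ vanishes along the mixed curve to order at least $\mu_b$, and $\psi_{x_2y_2}$ has a double pole there. Hence $\mu_a=2$, and this order is exactly $2$.

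A component with $\mu_b=3$ would therefore miss the general leaf. Its slices in $X$ would lie in fibres of $\pi_a$, so it would be \textit{flat}, a contradiction. All the components are thus \textit{flat}.

If $D_a$ and $D_b$ differ in both fibrations, each one cuts a mixed curve on the leaves of the other, and $\mu_a=\mu_b=2$. If they differ in exactly one, the intersection is of the first kind, and $\mu_a=\mu_b=1$.

The $\pi_a$ cannot all coincide. If they did, $E(\cdot,y)/E(\cdot,y')$ would have no zeros or poles on a general fibre. It would be constant there, and the determinant in Eq.~\eqref{MA} would vanish. Likewise, the $\pi_a'$ cannot all coincide. Consequently some pair $D_a,D_b$ differs in both fibrations, and $\mu_a=\mu_b=2$. Any other component shares both fibrations with $D_a$ or neither. It then differs in both from $D_b$ or from $D_a$, so its multiplicity is $2$. This proves the claim, and also shows that in the \textit{flat} case
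\begin{equation}\label{bijection}
\pi_a=\pi_b\iff\pi_a'=\pi_b' .
\end{equation}

Let $\mu$ be the common multiplicity, and return to smooth models of the original surfaces. For general $y$, the divisor $\mu\sum D_a$ cuts a fixed linear equivalence class on $X\times\{y\}$. The class cut by $\sum D_a$ varies continuously in a finite set, so it is fixed too. By the seesaw theorem, $\sum D_a$ is the mixed divisor of some $G\in K\otimes K'$. A similar root is extracted in Ref.~\cite{CL}. Up to trivial factors,
\begin{equation}\label{root}
E=G^\mu,\qquad F=G^m,\qquad \lambda=\mu/m,
\end{equation}
with $m$ a positive integer, and
\begin{equation}\label{JG}
J(G)=a(x)b(y)\,G^{3-\mu}.
\end{equation}
Since $\mu\geqslant2$, there are no collisions. In other words, \textit{the leading coefficient $G_0$ of $G$ along any curve, of $X$ or of $Y$, has only simple mixed zeros.}

\subsection{\textit{Pencil} curves}\label{pencil}

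Let $V\subset K'$ be the finite-dimensional space spanned by the functions $G(x,\cdot)$. Let $A$ be a \textit{pencil} curve, and write $G=\sum u^jG_j$. We claim that, \textit{after multiplying $G$ by a trivial factor, there are a curve $T$ with $\CC(T)\subset K'$ and coordinates $s\in K$, $t\in\CC(T)$, $w\in K'$ such that $b=1$, $V\subset\CC(T)[w]$, and}
\begin{equation}\label{pencilform}
\begin{gathered}
G_0=s-t,\qquad \deg_wG_j\leqslant j/e,\\
\partial_wG_e=\gamma(s)(s-t)^{3-\mu},
\end{gathered}
\end{equation}
\textit{with $\gamma\in\CC(A)$ non-zero.}

Dividing by an element of $K'$, we have $G_0\in\CC(A)\otimes\CC(T)$ for some curve $T$. We take $\CC(T)$ algebraically closed in $K'$. If $(t,w)$ are coordinates with $t\in\CC(T)$, then $\CC(T)$ is the kernel of $\partial_w$ in $K'$. We expand
\begin{equation}\label{Jmatrix}
J(G)=\det\begin{pmatrix}G&G_t&G_w\\ G_s&G_{st}&G_{sw}\\ G_u&G_{ut}&G_{uw}\end{pmatrix}
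\end{equation}
along its last column. If $G_j$ is the first coefficient that depends on $w$, the leading term is $ju^{j-1}J(G_0)\partial_wG_j$, with $J(G_0)$ as in Eq.~\eqref{liouville}. Hence $j=e$ and
\begin{equation}\label{pencillead}
J(G_0)\,\partial_wG_e=\gamma(s)\,b\,G_0^{3-\mu}.
\end{equation}

A mixed zero of $J(G_0)$ is therefore a zero of $G_0$. But the mixed zeros of $G_0$ are simple, and on them $J(G_0)=-\partial_sG_0\,\partial_tG_0\neq0$. So $J(G_0)$ is trivial and $G_0$ has rank two. Choosing $s$, $t$ and the trivial factor suitably, we get $G_0=s-t$ and $J(G_0)=1$.

Giving $s$ a general value in Eq.~\eqref{pencillead} shows that $b$ is the $w$-derivative of an element of $K'$. Taking this element as the new $w$, we obtain $b=1$.

The bound on the degrees follows by induction. The coefficient of $u^{j-1}$ in Eq.~\eqref{Jmatrix} is $j\partial_wG_j$ plus products of $G_i$, $G_{i'}$ and $\partial_wG_l$, or of their derivatives in $s$ and $t$. In these products $i+i'+l=j$ and $e\leqslant l<j$, so they are polynomials in $w$ of degree at most $j/e-1$. The same holds for the right side of Eq.~\eqref{JG}, which involves only the $G_i$ with $i\leqslant j-e$. Integrating in $w$ completes the proof.

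We denote by $N\geqslant1$ the degree of $G$ in $w$. When $N=1$ we write $G=Q(w+R)$, with $Q$ and $R$ independent of $w$. Computing $d_x\partial_w\log G\wedge d_x\partial_t\log G$, we see that Eq.~\eqref{JG} becomes
\begin{equation}\label{linear}
\frac{d_xR\wedge d_x(Q_t/Q)}{(w+R)^2}+\frac{d_xR\wedge d_xR_t}{(w+R)^3}=\frac{\alpha}{Q^\mu(w+R)^\mu},
\end{equation}
where $\alpha$ is a non-zero rational two-form on $X$.

\section{Multiplicity three ($\mu=3$)}\label{three}

Here $J(G)=ab$, and we will show that $G$ has rank three. This is the first case of Eq.~\eqref{complexmodels}.

We choose $X$ to be the normalization, in $K$, of the closure of the image of $x\mapsto[G(x,\cdot)]\in\PP(V)$. We choose $Y\to\bar Y\subset\PP(V^*)$ in the same way. These maps are finite, so no curve is \textit{contracted}. With $b$ fixed, consider
\begin{equation}
\Pi=a^{-1}\,G\wedge G_{x_1}\wedge G_{x_2}\in K\otimes{\textstyle\bigwedge^3}V .
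\end{equation}
It does not depend on the coordinates of $X$, and it does not change when $G$ is multiplied by a function of $x$. If $\Pi$ has no poles, it is constant, because $X$ is normal and projective. All the $G(x,\cdot)$ then lie in one three-dimensional space. Our task is therefore to exclude poles.

\subsection{Curves where $\Pi$ is regular}

Along a \textit{web} curve, Eq.~\eqref{webnormal} gives $G_u=O(u^{e-1})$, so $\Pi$ is regular.

Let $A$ be a \textit{pencil} curve with $N=1$. By Eq.~\eqref{pencilform},
\begin{equation}
Q=u^e\gamma+\dots,\qquad R=u^{-e}R_0+\dots,
\end{equation}
where $R_0=(s-t)/\gamma$. Suppose that a non-zero series $h=u^ih_i+\dots$, with coefficients in $\CC(A)\otimes\CC(T)$, satisfies $d_xR\wedge d_xh=0$. The leading term gives
\begin{equation}
\partial_s\log h_i=-(i/e)\,\partial_s\log R_0 .
\end{equation}
Thus $-i/e$ is the order of $h_i$ at $s=t$, which is a non-negative integer.

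By Eq.~\eqref{linear}, this applies to $h=Q_t/Q$, whose order is positive. Hence $Q_t=0$. Now $d_xR\wedge d_xR_t=\alpha/Q^3$ does not depend on $t$, so $d_xR\wedge d_xR_{tt}=0$. The order of $R_{tt}$ is greater than $-e$, and therefore $R_{tt}=O(1)$.

It follows that $G_{tt}=O(u^e)$. Modulo $u^e$, the function $G$ is then a combination of $1$ and $t$. We obtain $G\wedge G_s\wedge G_u=O(u^{e-1})$, and $\Pi$ is again regular.

\subsection{The resultant}

It remains to exclude \textit{pencil} curves with $N\geqslant2$. For this we use the rational function $\Ch(\Pi)$ on $X$, where $\Ch$ is the Chow form of $\bar Y$.

Let us first check that \textit{$\Ch(\Pi)$ is not identically zero.} Otherwise, there would be an irreducible surface $S\subset X\times Y$, projecting onto $X$, on which $G=d_xG=0$. Here we view $G(x,\cdot)$ as a linear form on $\bar Y$. The projection of $S$ to $Y$ cannot be a point, since every element of $V$ would vanish there. It cannot be all of $Y$, since $J(G)=ab$ would vanish on $S$. If it is a curve, then $S$ is a multiple mixed zero of the leading coefficient of $G$ along that curve. This was excluded in Subsection~\ref{mult}.

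Now let $A$ be a \textit{pencil} curve. Choose a basis $g_a$ of $V$ adapted to the filtration by the degree in $w$, and write $G=\sum f_ag_a$. By Eq.~\eqref{pencilform}, $\ord_uf_a\geqslant e\deg g_a$. The coefficients of $G_s$ and $uG_u$ satisfy the same bound. Up to a constant, $\Pi=G\wedge G_s\wedge uG_u/(ua)$, and $ua$ has order $e$. Equation \eqref{chowbound} then gives
\begin{equation}
\ord_A\Ch(\Pi)\geqslant e\delta(N-1).
\end{equation}

So $\Ch(\Pi)$ vanishes along every \textit{pencil} curve with $N\geqslant2$. Along all other curves it is regular, because $\Pi$ is. Having no poles, $\Ch(\Pi)$ is a constant, and this constant is not zero. We conclude that there are no \textit{pencil} curves with $N\geqslant2$. Hence $\Pi$ has no poles, and $G$ has rank three.

\section{Multiplicity two ($\mu=2$)}\label{two}

Here $J(G)=abG$, and we will obtain the second case of Eq.~\eqref{complexmodels}. We replace $K$ by the function field of the image of $X$ in $\PP(V)$, and we take $X$ to be the normalization of that image. Again, no curve of $X$ is \textit{contracted}.

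\subsection{Existence of a \textit{pencil} curve}

We first show that \textit{$e=1$ along every web curve of $X$.} Start from Eq.~\eqref{webnormal}. Let $p>e$ be an integer not divisible by $e$, and suppose that only multiples of $e$ occur in $\phi$ below the order $p$. Then the coefficients of $u^{e-1}$ and $u^{p-1}$ in Eq.~\eqref{MAcurve} show that
\begin{equation}
E_0\,d_y\phi_e\wedge d_yv\quad\text{and}\quad E_0\,d_y\phi_p\wedge d_yv
\end{equation}
are multiples of $\beta$ over $\CC(A)$, the first one being non-zero.

A change $u\to u+\gamma u^{p-e+1}$ adds a multiple of $\phi_e$ to $\phi_p$. We can thus arrange that $d_y\phi_p\wedge d_yv=0$, so that $\phi_p$ is a polynomial in $v$. Since there are no collisions, the polar part \eqref{polarpart} is $d\log(1-r/\ell)$. Below the order $p$, the series $r$ contains only powers of $u^e$. The powers $r^2,r^3,\dots$ then have no term $u^p$, so $\phi_p$ has at most simple poles. It is therefore affine in $v$, and it can be removed.

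These changes converge formally. In the limit, all the coefficients of $G$ in a basis of $V$ are series in $u^e$. Their ratios generate $K$, so every element of $K$ has an order divisible by $e$. Hence $e=1$.

Let $L$ be the hyperplane class of $X$. Under $G\to\gamma G$ we have $a\to\gamma^2a$. So $a\,dx_1\wedge dx_2$ is a section of $K_X+2L$, where $K_X$ is the canonical class, and its order along a curve is $e-1$.

If all curves were \textit{web} curves, we would have $K_X=-2L$. A general hyperplane section is smooth and irreducible and avoids the singular points. Its genus $\mathsf g$ would satisfy $2\mathsf g-2=-L^2$, which forces $L^2=2$. The image of $X$ would be a quadric, and it would contain a line. Over a line, $G_0$ has rank two, so the curve is a \textit{pencil} curve. Thus \textit{a pencil curve always exists.}

\subsection{Splitting of the potential}

Take a \textit{pencil} curve, with the coordinates of Subsection~\ref{pencil}. We may now take $Y=T\times\PP^1$. Let us see that $N=1$.

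Near a general point of $\{u=0,\ s=t\}$, the zero set of $G$ is $s=t+r(u,t,w)$, with $r=O(u)$. It is \textit{flat}, which means
\begin{equation}
(1+r_t)r_{uw}-r_wr_{ut}=0 .
\end{equation}
The first term of $r$ depending on $w$ would violate this equation, so $r_w=0$. After a local change of $s$ we have $G=(s-t)H$, with $H=1$ for $u=0$. On $s=t$, Eq.~\eqref{JG} reduces to
\begin{equation}
HH_{uw}-H_uH_w=a .
\end{equation}
Differentiating in $w$ shows that $H_{ww}/H$ does not depend on $u$ there. Hence $H_{ww}=0$ on $s=t$.

If $N\geqslant2$, the coefficient of $w^N$ in $G$ would thus have a multiple mixed zero. But it is the leading coefficient of $G$ along the curve $w=\infty$ of $Y$. This contradicts Subsection~\ref{mult}, so $N=1$.

Equation \eqref{linear} now gives $d_xR\neq0$ and $d_xR\wedge d_xR_t=0$. The level curves of $R(\cdot,t)$ are therefore independent of $t$. The components of $D$ are $w=-R$ and those that do not involve $w$. On the covers of Subsection~\ref{mult}, the components over the former share their fibration $\pi$, and those over the latter share their fibration $\pi'$. By Eq.~\eqref{bijection}, there are exactly two pairs of fibrations, $(\pi_1,\pi_1')$ and $(\pi_2,\pi_2')$. We use them as local coordinates $x_i=\pi_i$ and $y_i=\pi_i'$.

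Take general points $y,y'$ on a general fibre of $\pi_1'$. The zeros and poles of $G(\cdot,y)/G(\cdot,y')$ lie in fibres of $\pi_2$, so this function is constant on the general fibre of $\pi_2$. That is, $\partial_{x_1}\partial_{y_2}\log G=0$. In the same way $\partial_{x_2}\partial_{y_1}\log G=0$. Up to a trivial factor, we have locally
\begin{equation}
G=P_1(x_1,y_1)\,P_2(x_2,y_2).
\end{equation}

Equation \eqref{JG} says that $J(P_1)J(P_2)$ is trivial. Fixing one pair of variables, we see that each $P_i$ satisfies Eq.~\eqref{liouville}, so it has rank two. This gives the second case of Eq.~\eqref{complexmodels} locally. The functions $\xi_i$ and $\zeta_i$ are ratios of linear combinations of the coefficients of $G$. They therefore belong to $K$ and $K'$, and the identity holds globally.

\section{Signatures and negative curvatures}\label{real}

\subsection{Real forms}

We return to a real algebraic argument $F$, with $Y$ the complex conjugate of $X$. The real points are Zariski dense in $X\times Y$. At a general one, the $\xi_i$ are holomorphic coordinates and the $\zeta_i$ are antiholomorphic coordinates. Projective transformations, or Möbius transformations in each factor, make them vanish at that point while keeping the form \eqref{complexmodels}. Then
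\begin{equation}
G^m=\frac{F(z,\bar z)F(0,0)}{F(z,0)F(0,\bar z)},
\end{equation}
so $G$ is real and $F=\abs{h}^2G^m$.

The derivatives $\partial_{\bar j}G$ at $\bar z=0$ span the same space as $\xi_1,\xi_2$. By reality, the $\zeta_i$ are linear combinations of the $\bar\xi_j$. For $\mu=3$, diagonalizing a Hermitian form gives \eqref{modelA}. For $\mu=2$, conjugation either fixes each of the two irreducible factors of $G$ or exchanges them. Rescaling the coordinates gives \eqref{modelB} or \eqref{modelC}, respectively. This completes the proof of the result stated in the Introduction.

Conversely, each model has $\abs{\det g}$ proportional to $G^{-\mu}$, so all of them occur for every $m$. They are symmetric spaces. By continuity, the original metric has parallel curvature at every point where it is defined.

The positive-definite solutions are $\PP^2$ and $\PP^1\times\PP^1$, with $\epsilon_1=\epsilon_2=1$. For $\epsilon_1=\epsilon_2=-1$ the metric is negative-definite, and the potential $-\log F$ gives the ball and the bidisc, with Einstein constants $-3/m$ and $-2/m$. The three remaining models have signature $(+,-)$.

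\subsection{Two consequences}

Let $S\subset\PP^M$ be an irreducible algebraic surface, possibly singular, not contained in a hyperplane. Suppose that a non-degenerate Hermitian form of any signature induces an Einstein metric on some open subset of $S$. The homogeneous coordinates of $S$ span, up to a common factor, the same space as the coefficients of $G^m$. Therefore \textit{$S$ is projectively equivalent to the Veronese embedding of $\PP^2$ of degree $m$, or to the embedding of $\PP^1\times\PP^1$ of bidegree $(m,m)$.} For a positive form and a compact immersed surface, this is the theorem of Ref.~\cite{CL}.

Next, consider Fefferman's equation $J(F)=1$ \cite{Fefferman}. It implies $\lambda=3$, and hence $\mu=3$ and $m=1$. Thus \textit{every real polynomial solution on $\CC^2$ is a signed sum of three squared moduli.} The map $[f]$ is a local biholomorphism, and it takes the hypersurface $F=0$ into a sphere of $\PP^2$.

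\subsection{Higher dimensions}

The restriction to two dimensions cannot be dropped. In three dimensions, the manifold of flags of $\CC^3$ is a known positive-definite example which is not symmetric (see, for instance, Ref.~\cite{Lee}). In indefinite signature there is much more freedom, as was already observed for hypersurfaces \cite{Romero}. For $n\geqslant3$ and $d\geqslant2$, take
\begin{equation}
F=2\RE(z_3+z_1\bar z_2)+\sum_{k=2}^d\abs{z_1}^{2k}+\sum_{i=4}^n\abs{z_i}^2 .
\end{equation}
Expanding the determinant \eqref{Jdef} along the row and the column of $z_3$ gives $J(F)=1$, so $\lambda=n+1$. The rank is $n+d$. These metrics are therefore pairwise inequivalent under holomorphic isometries, and none has constant bisectional curvature.

\section{Conclusions}

We have classified the Einstein metrics with potential $\pm\log F$ in two complex dimensions, for polynomial and, more generally, algebraic arguments of any degree. Raising the degree only rescales the seven models \eqref{models} or writes them in other coordinates. All the solutions are locally symmetric, and the Einstein constant of $\partial\bar\partial\log F$ is $3/m$ or $2/m$.

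The proof uses no positivity of the metric. What replaces it is the positivity of the multiplicities of the zeros of $F$, which prevents these zeros from colliding. The multiplicity of the normalized argument is then either three or two. The first value leads to constant bisectional curvature and the second to a potential that splits into two factors.

In every dimension, quadratic arguments give only constant bisectional curvature and quadrics, and the \textit{hybrid} metrics belong to the first class. Our arguments do not cover two-dimensional potentials built from transcendental functions $f_a$, nor degrees greater than two in higher dimensions. In the latter case, the examples above show that no finite list of models can exist.

\end{document}
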